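\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathscr E}
\newcommand{\cont}{\mathfrak c}
\newcommand{\bG}{\mathbf G}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mono}{\mathrm{Mono}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sz}{\mathsf c}
\newcommand{\ee}[1]{2^{2^{#1}}}
\newcommand{\grp}[1]{\langle #1\rangle}

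\begin{document}

\title[A Kronecker-Weyl theorem for arbitrary cardinals]{A Kronecker-Weyl theorem for arbitrary cardinals and Markov's potential density problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kronecker-Weyl theorem, potentially dense set, Markov problem, Zariski closure, precompact group, Baire property}
\subjclass[2020]{Primary: 22A05; Secondary: 20K30, 20K45, 54A25, 54E52}

\begin{abstract}
Let $\T$ be the circle group. Dikranjan and Shakhmatov proved that ``Baire many'' homomorphisms of an abelian group send each member of a given countable family of almost torsion sets onto a dense subset of the appropriate subgroup of $\T^\cont$. We extend their theorem to families of $\tau$ sets and the group $\T^{2^\tau}$, for every infinite cardinal $\tau$, and further to finite products in which each factor has a cardinal of its own. As an application, we describe algebraically the potentially dense subsets of all abelian groups. This settles the abelian case of a problem raised by Markov in 1944. Every such subset turns out to be dense in a precompact Hausdorff group topology, which answers a question of Dikranjan and Shakhmatov. We also determine when the Zariski closures of finitely many subsets of an arbitrary abelian group are realized by one Hausdorff group topology.
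\end{abstract}

\maketitle

All groups in this paper are abelian. Our references for algebra and topology are \cite{Fu} and \cite{Eng}.

We write $\N$ and $\N^+$ for the sets of non-negative and positive integers, $\T=\mathbb R/\Z$ for the circle group, and $\cont=2^\omega$. The distance from $t\in\T$ to $0$ is $|t|$. For a cardinal $\kappa$, let $\log\kappa=\min\{\tau\ge\omega:\kappa\le2^\tau\}$. The \emph{generator} of an ideal of $\Z$ always means the non-negative one. Note that $0\nmid d$ means $d\ne0$.

For a group $G$, a set $Y\subseteq G$ and $d\in\Z$, let $dY=\{dy:y\in Y\}$ and $G[d]=\{x\in G:dx=0\}$. The subgroup generated by $Y$ is $\grp Y$, and $[Y:N]$ is the number of cosets of a subgroup $N$ that meet $Y$. For a compact group $K$, the group $\Hom(G,K)$ is compact in the topology of pointwise convergence, and $\Mono(G,K)$ is the set of its injective members. A group topology is \emph{precompact} if it is induced by a homomorphism into a compact group. The empty set counts as a finite union of sets of any kind.

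\section{Introduction}

Weyl \cite{W} showed that, for an infinite set $S\subseteq\Z$, the set $S\alpha$ is dense in $\T$ for almost every $\alpha\in\T$. For a subset $S$ of an arbitrary group $G$ and a compact group $K$, the corresponding object is
$$
\mathbb D(S,K)=\{\sigma\in\Hom(G,K):\sigma(S)\text{ is dense in }K\}.
$$
Following work of Tkachenko and Yaschenko \cite{TY} and of Dikranjan and Tkachenko \cite{DT}, Dikranjan and Shakhmatov obtained two general results about these sets.

The first is the main theorem of \cite{KW}. A countably infinite set $E\subseteq G[n]$ is \emph{almost $n$-torsion} if the map $x\mapsto dx$ is finite-to-one on $E$ whenever $n\nmid d$. Given countably many sets $E$, each almost $n_E$-torsion, consider the homomorphisms $G\to\T^\cont$ mapping every $E$ onto a dense subset of $\T[n_E]^\cont$. By \cite[Theorem 2.4]{KW}, they form a dense subspace of $\Hom(G,\T^\cont)$ with the Baire property, and so do the injective ones when $|G|\le2^\cont$.

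The second result \cite[Section 2]{HMP} concerns one set $S$ and an uncountable cardinal $\tau$. It says that $\mathbb D(S,\T^{2^\tau})\neq\emptyset$ if $|dS|\ge\tau$ for all $d\in\N^+$, and that this set contains a monomorphism if moreover $|G|\le\ee\tau$.

Both results were aimed at a problem of Markov \cite{Mar1,Mar}: describe the \emph{potentially dense} subsets of a group, that is, those which are dense in some Hausdorff group topology. The first result solves it when $|G|\le2^\cont$ or the subset is countable. The second solves it for uncountable subsets when $|dG|=|G|$ for all $d\in\N^+$. To our knowledge the general abelian case has remained open; see the account in \cite[Section 1.3]{BDT}. So has the question, asked in \cite[Section 6]{HMP}, whether the topology can always be taken precompact.

The difficulty is that the subgroups $dG$ may have very different sizes. A set which is dense in $G$ must then be large in several senses at once, each measured by a different cardinal, and no single power of $\T$ reflects this. Our main result, Theorem~\ref{main}, therefore deals with products $\T^{\kappa_1}\times\dots\times\T^{\kappa_k}$, and it imposes a separate cardinal requirement for each factor. Its case $k=1$ already contains both results above. The general case yields a solution of Markov's problem for all abelian groups. The answer is not the one suggested by the known necessary conditions: besides the subgroups $dG$, it involves their quotients (Example~\ref{ex1}).

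Two ingredients of the proof are adapted from the earlier papers. The reduction to countably many coordinates comes from \cite[Lemma 7.3]{KW}, and the extension of a homomorphism by extracting roots along a transfinite recursion comes from \cite[Section 5]{HMP}. The uniform approximation that we use is close in spirit to interpolation on $\varepsilon$-Kronecker sets \cite{GH}; such sets were recently applied to a Kronecker-Weyl theorem for countable independent sets in \cite{Ca}. What we add is an induction over a finite scale of cardinals, which keeps a set large at the higher cardinals while it is thinned out at a lower one, and a way of controlling kernels that does not count ranks.

Section~\ref{s:main} states the main theorem. In Section~\ref{s:KW} we deduce a criterion for $\mathbb D(S,K)\neq\emptyset$ and a method of constructing precompact topologies. This method is applied to Zariski closures in Section~\ref{s:Zar} and to Markov's problem in Section~\ref{s:Markov}. The proof of the main theorem is prepared in Sections~\ref{s:prelim} and~\ref{s:ext} and given in Section~\ref{s:proof}.

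\section{Main theorem}\label{s:main}

Let $\bG=G_1\times\dots\times G_k$ be a product of groups, with projections $\pi_i$. We write $x_i=\pi_i(x)$. Let $\bt=(\tau_1,\dots,\tau_k)$ be a tuple of infinite cardinals.

\begin{Def}\label{def:large}
Let $\bn=(n_1,\dots,n_k)\in\N^k$. A set $E\subseteq G_1[n_1]\times\dots\times G_k[n_k]$ is \emph{$(\bn,\bt)$-large} if it is not a finite union of sets $Y$ each of which satisfies
$$
|d\pi_i(Y)|<\tau_i\quad\text{for some $i\le k$ and some integer $d$ with }n_i\nmid d.
$$
We call $E$ \emph{$\bt$-large} if it is $(\bn,\bt)$-large for some $\bn$.
\end{Def}

\begin{remark}\label{rem:large}
\begin{itemize}
\item[(i)] If $E$ is $(\bn,\bt)$-large, then $n_i$ is the generator of $\{d\in\Z:d\pi_i(E)=\{0\}\}$. Hence $E$ determines $\bn$, and we write $n_i=n_i(E)$.
\item[(ii)] Let $k=1$. An almost $n$-torsion set $E$ is $(n,\omega)$-large, because the sets $Y\subseteq E$ in Definition~\ref{def:large} are finite.
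\item[(iii)] Let $k=1$. A set $E$ is $(0,\tau)$-large precisely when $|dE|\ge\tau$ for all $d\in\N^+$. Indeed, if $E=Y_1\cup\dots\cup Y_s$ and $|d_jY_j|<\tau$ for all $j$, then $|d_1\cdots d_sE|<\tau$.
\end{itemize}
\end{remark}

A space has the \emph{Baire property} if every countable family of its dense open subsets has dense intersection. A subset of a space $\Omega$ is dense and has the Baire property if and only if it meets $W\cap\bigcap_{t\in\N}V_t$ for every non-empty open set $W$ and all dense open sets $V_t$ of $\Omega$. In particular, every larger subset then has the same two properties.

\begin{thm}\label{main}
Let $G_1,\dots,G_k$ be abelian groups, and let $\tau_i$ and $\kappa_i$ be infinite cardinals with $\omega<\kappa_i\le2^{\tau_i}$ for $i\le k$. Let $\E$ be a family of at most $\min_i\tau_i$ many $\bt$-large subsets of $\bG$. Put
$$
\Omega=\prod_{i\le k}\Hom(G_i,\T^{\kappa_i}),
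$$
and fix any $\rho=(\rho_1,\dots,\rho_k)\in\Omega$. Let $\Sigma$ be the set of all $\sigma=(\sigma_1,\dots,\sigma_k)\in\Omega$ such that
\begin{itemize}
\item[(i)] $\{(\sigma_1(x_1),\dots,\sigma_k(x_k)):x\in E\}$ is dense in $\prod_{i\le k}\T[n_i(E)]^{\kappa_i}$ for every $E\in\E$;
\item[(ii)] $\ker\sigma_i\subseteq\ker\rho_i$ for every $i\le k$.
\end{itemize}
Then $\Sigma$ is dense in $\Omega$ and has the Baire property.
\end{thm}

The proof is given in Section~\ref{s:proof}. To choose $\rho$ in applications, we use the following standard fact. For infinite $\kappa$, the group $\T^\kappa$ is divisible, and its free rank and all its $p$-ranks equal $2^\kappa$ \cite[Lemma 4.1]{Mem}. Consequently,
\begin{equation}\label{embed}
\text{if $M\le G$ and $|M|\le2^\kappa$, then some homomorphism $G\to\T^\kappa$ is injective on $M$.}
\end{equation}
Taking $k=1$, we obtain the following statement.

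\begin{cor}\label{cor:one}
Let $\tau$ be an infinite cardinal and $\E$ a family of at most $\tau$ many $\tau$-large subsets of a group $G$. The homomorphisms $\sigma$ such that $\sigma(E)$ is dense in $\T[n(E)]^{2^\tau}$ for all $E\in\E$ form a dense subspace of $\Hom(G,\T^{2^\tau})$ with the Baire property. If $|G|\le\ee\tau$, the same is true of the monomorphisms among them.
\end{cor}

By Remark~\ref{rem:large}, the case $\tau=\omega$ gives \cite[Theorem 2.4]{KW}. The case of one set with $n(E)=0$ gives the result of \cite{HMP} quoted above, and adds the Baire property to it.

\begin{remark}\label{rem:sharp}
\begin{itemize}
\item[(i)] The power $2^\tau$ in Corollary~\ref{cor:one} cannot be increased, because a regular space with a dense subset of size $\tau$ has weight at most $2^\tau$.
\item[(ii)] Largeness is also necessary for a set to have a dense image, in the precise sense of Theorem~\ref{thm:KW}.
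\item[(iii)] Corollary~\ref{cor:one} fails for families of size $2^\tau$. Indeed, all subsets of $\Z(2)^{(\tau)}$ of size $\tau$ are $(2,\tau)$-large, and every character vanishes on one of them. Thus the bound on $|\E|$ is optimal when $2^\tau=\tau^+$. We make no claim about cardinals strictly between $\tau$ and $2^\tau$.
\end{itemize}
\end{remark}

\section{A Kronecker-Weyl theorem for products}\label{s:KW}

\begin{thm}\label{thm:KW}
Let $K=\prod_{i\le k}\T[n_i]^{\kappa_i}$, where $n_i\in\N$ and each $\kappa_i$ is uncountable. For a subset $S$ of a group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $\mathbb D(S,K)\ne\emptyset$;
\item[(ii)] $\mathbb D(S,K)$ is dense in $\Hom(G,K)$ and has the Baire property;
\item[(iii)] $S$ is not a finite union of sets $Y$ each of which satisfies $[dY:n_iG]<\log\kappa_i$ for some $i$ and some $d$ with $n_i\nmid d$.
\end{itemize}
If $G$ is isomorphic to a subgroup of $K$, these conditions are also equivalent to
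\begin{itemize}
\item[(iv)] $\mathbb D(S,K)\cap\Mono(G,K)$ is dense in $\Hom(G,K)$ and has the Baire property.
\end{itemize}
\end{thm}

\begin{proof}
The implications (iv)$\to$(ii)$\to$(i) are immediate.

(i)$\to$(iii) Let $\sigma\in\mathbb D(S,K)$, and cover $S$ by finitely many sets. For one of them, say $Y$, the closure of $\sigma(Y)$ has non-empty interior. By compactness, $F+\sigma(Y)$ is dense in $K$ for some finite set $F$. If $n_i\nmid d$, then $\psi(y)=dy_i$ maps $K$ continuously onto $(d\T[n_i])^{\kappa_i}$, a group of weight $\kappa_i$. The set $\psi(F)+\psi\sigma(Y)$ is dense in this group, and $|\psi\sigma(Y)|\le[dY:n_iG]$. Hence $[dY:n_iG]\ge\log\kappa_i$.

(iii)$\to$(ii),(iv) Put $G_i=G/n_iG$ and $\tau_i=\log\kappa_i$. Then $\Hom(G,K)=\prod_i\Hom(G_i,\T^{\kappa_i})$, and (iii) says that the image of $S$ in $\bG$ is $(\bn,\bt)$-large. Apply Theorem~\ref{main}. For (iv), let $\rho$ be a monomorphism $G\to K$.
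\end{proof}

The next two sections use the main theorem through the following proposition.

\begin{prop}\label{prop:top}
Let $N_i\subseteq M_i$ be subgroups of $G$ and $\tau_i$ infinite cardinals, for $i\le k$. Assume that $|M_i/N_i|\le\ee{\tau_i}$ and that $\bigcup_i(M_i\setminus N_i)=G\setminus\{0\}$. Let $\mathscr P$ be a family of at most $\min_i\tau_i$ pairs $(E,L)$, where $L$ is a subgroup of $G$ and $E\subseteq L$. Suppose that for no $(E,L)\in\mathscr P$ is $E$ a finite union of sets $Y$ each of which satisfies
\begin{equation}\label{small}
[dY:N_i]<\tau_i\quad\text{and}\quad dL\not\subseteq N_i\qquad\text{for some $i\le k$ and $d\in\Z$.}
\end{equation}
Then $G$ has a precompact Hausdorff group topology in which $E$ is dense in $L$ for all $(E,L)\in\mathscr P$.
\end{prop}

\begin{proof}
Put $G_i=G/N_i$ and $\kappa_i=2^{\tau_i}$. For $(E,L)\in\mathscr P$, let $n_i$ be the generator of $\{d:dL\subseteq N_i\}$. By assumption, the image of $E$ in $\bG$ is $(\bn,\bt)$-large. Use \eqref{embed} to choose $\rho_i:G_i\to\T^{\kappa_i}$ injective on $M_i/N_i$, and take $\sigma\in\Sigma$ from Theorem~\ref{main}. Define $h(x)=(\sigma_i(x+N_i))_{i\le k}$ for $x\in G$.

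If $x\in M_i\setminus N_i$, then $\sigma_i(x+N_i)\neq0$, so $h$ is injective. Moreover, $h(L)$ lies in $\prod_i\T[n_i]^{\kappa_i}$, which is the closure of $h(E)$. The topology induced by $h$ is as required.
\end{proof}

\section{Realization of Zariski closures}\label{s:Zar}

The closed sets of the \emph{Zariski topology} of $G$ are the finite unions of sets $g+G[m]$, with $g\in G$ and $m\in\N$. This topology is Noetherian, and it is coarser than every Hausdorff group topology; see \cite{Br,MZ}. Hence the Zariski closure of a set $X$ is the union of finitely many irreducible components, each of the form $Z=g+L$ with $L=G[m]$. We call these the \emph{components} of $X$. Irreducibility of $L$ implies that
\begin{equation}\label{irr}
L[d]\text{ has infinite index in $L$ whenever }dL\neq\{0\}.
\end{equation}
A group topology \emph{realizes} the Zariski closure of $X$ if the closure of $X$ in this topology equals its Zariski closure. Theorem 4.1 of \cite{KW} realizes countably many Zariski closures at once when $|G|\le2^\cont$. We now drop the restriction on $G$.

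Two classical facts will be needed. In a Hausdorff space, the closure of a set of infinite size $\mu$ has at most $\ee\mu$ points \cite[Theorem 1.5.3]{Eng}. By \emph{Neumann's lemma} \cite{Ne}, a group is not covered by finitely many cosets of subgroups of infinite index.

\begin{thm}\label{thm:Zar}
For a finite family $\mathscr X$ of subsets of a group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] some Hausdorff group topology realizes the Zariski closures of all $X\in\mathscr X$;
\item[(ii)] some precompact Hausdorff group topology does so;
\item[(iii)] there are subgroups $\{0\}=N_1\subseteq\dots\subseteq N_{k+1}=G$ and infinite cardinals $\tau_1,\dots,\tau_k$ with $|N_{i+1}/N_i|\le\ee{\tau_i}$, such that for every $X\in\mathscr X$ and every component $g+L$ of $X$, the set $(X-g)\cap L$ is not a finite union of sets satisfying \eqref{small}.
\end{itemize}
The implication {\rm(iii)}$\to${\rm(ii)} holds for every family $\mathscr X$ of size at most $\min_i\tau_i$.
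\end{thm}

\begin{proof}
For each $X\in\mathscr X$ and each component $g+L$ of $X$, form the pair $(E,L)$ with $E=(X-g)\cap L$. Let $\mathscr P$ be the family of these pairs. Proposition~\ref{prop:top} with $M_i=N_{i+1}$ gives (iii)$\to$(ii), including the last assertion. The implication (ii)$\to$(i) is trivial.

(i)$\to$(iii) Fix a topology as in (i); all closures below are taken in it. Let $(E,L)\in\mathscr P$ come from the component $Z=g+L$ of $X$. Call $Y\subseteq L$ \emph{thin} if $\overline Y$ is covered by finitely many cosets of subgroups of infinite index in $L$.

The set $Z\subseteq\overline X$ is covered by $\overline{X\cap Z}$ and the other components of $X$. By \eqref{irr}, each other component meets $Z$ in the empty set or in a coset of a subgroup of infinite index in $L$. So Neumann's lemma shows that $E$ is not a finite union of thin sets. It suffices to choose the chain so that every $Y\subseteq L$ satisfying \eqref{small} is thin.

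For infinite $\mu$, call a subgroup \emph{$\mu$-separable} if it lies in the closure of a subset of $G$ of size at most $\mu$. Finite sums of such subgroups are again $\mu$-separable. Thus $\{d:dL\text{ is $\mu$-separable}\}$ is an ideal of $\Z$. Let $n_L(\mu)$ be its generator, and put
$$
M(\mu)=\sum_{(E,L)\in\mathscr P}n_L(\mu)L.
$$
This subgroup is $\mu$-separable, so $|M(\mu)|\le\ee\mu$. The ideals increase with $\mu$ and $\mathscr P$ is finite, so the increasing function $M$ takes finitely many values. Let $\omega=\tau_1<\dots<\tau_{k-1}$ be the cardinals at which these values are first attained. Put $N_1=\{0\}$, $N_{i+1}=M(\tau_i)$ for $i<k$, $N_{k+1}=G$ and $\tau_k=|G|+\omega$.

Let $Y\subseteq L$ satisfy \eqref{small} with $i$ and $d$. Since $L\subseteq N_k$, we have $i<k$. If $i=1$, then $Y$ lies in finitely many cosets of the closed subgroup $L[d]$, and $Y$ is thin by \eqref{irr}.

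If $1<i<k$, choose $\mu$ with $\tau_{i-1}\le\mu<\tau_i$ and $[dY:N_i]\le\mu$. Then $N_i=M(\mu)$ is $\mu$-separable, and hence so are $d\grp Y$ and $d\overline{\grp Y}$. If $\overline{\grp Y}$ had finite index in $L$, then $dL$ would be $\mu$-separable, giving $dL\subseteq M(\mu)=N_i$. This contradicts \eqref{small}, so $Y$ is thin.
\end{proof}

The proof shows that $N_2,\dots,N_k$ may be taken to be finite sums of subgroups $dG[m]$, so only countably many chains need to be examined. If $|G|\le2^\cont$, then (iii) holds for every $\mathscr X$ with $k=1$ and $\tau_1=\omega$, because $X\cap Z$ is Zariski dense in the irreducible set $Z$. This recovers \cite[Theorem 4.1]{KW}. In general the members of $\mathscr X$ cannot be tested separately; see Example~\ref{ex2}.

Our proof of (i)$\to$(iii) uses the finiteness of $\mathscr X$, and we leave the following open.

\begin{question}
Are (i) and (ii) of Theorem~\ref{thm:Zar} equivalent for countably infinite families $\mathscr X$?
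\end{question}

\section{Solution of Markov's problem for abelian groups}\label{s:Markov}

For potential density there is an explicit criterion which involves no choice of a chain.

\begin{Def}\label{def:neg}
A subset $Y$ of a group $G$ is \emph{negligible} if at least one of the following holds:
\begin{itemize}
\item[(N1)] $dY$ is finite and $dG$ is infinite for some $d\in\N^+$;
\item[(N2)] there are $d,e\in\N^+$, $r\in\N$ and an infinite cardinal $\mu$ such that
$$
|eY|\le\mu,\qquad[dY:rdG]\le\mu\qquad\text{and}\qquad|dG/rdG|>\ee\mu.
$$
\end{itemize}
\end{Def}

Subsets and translates of negligible sets are negligible.

\begin{thm}\label{thm:Markov}
Let $G$ be an abelian group and $m$ the generator of the ideal $\{d\in\Z:dG\text{ is finite}\}$. For every $X\subseteq G$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is potentially dense in $G$;
\item[(ii)] $X$ is dense in some precompact Hausdorff group topology on $G$;
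\item[(iii)] for no $g\in G$ is $X\cap(g+G[m])$ a finite union of negligible sets.
\end{itemize}
\end{thm}

The subgroup $G[m]$ has finite index in $G$. If $G$ is unbounded, then $m=0$, and (iii) just says that $X$ is not a finite union of negligible sets. The equivalence of (i) and (ii) answers the question from \cite[Section 6]{HMP} positively.

\begin{lemma}\label{lem:neg}
In every Hausdorff group topology on $G$, the closure of a negligible set $Y$ is covered by finitely many cosets of subgroups of infinite index.
\end{lemma}

\begin{proof}
Under (N1), use cosets of the closed subgroup $G[d]$. Under (N2), we show that $\overline{\grp Y}$ has infinite index. Suppose not. Adding finitely many points to $Y$ preserves (N2), so we may assume that $\grp Y$ is dense.

Choose a subgroup $C$ with $|C|\le\mu$, $eY\subseteq C$ and $dY\subseteq C+rdG$. In the Hausdorff group $Q=G/\overline C$, the density of $\grp Y$ gives
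$$
eQ=\{0\}\qquad\text{and}\qquad dQ\subseteq\overline{rdQ}.
$$
We claim that $dQ=rdQ$. This is clear for $r=0$, so let $r\ge1$. By induction, $dQ\subseteq\overline{r^jdQ}$ for all $j$. Write $e=e_1e_2$, where $e_1$ divides some power $r^j$ and $e_2$ is coprime to $r$. Then $e_2dQ\subseteq\overline{e_2r^jdQ}=\{0\}$. Hence multiplication by $r$ is bijective on $dQ$, and the claim follows.

Therefore $dG\subseteq\overline C+rdG$, and so $|dG/rdG|\le|\overline C|\le\ee\mu$. This contradicts (N2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Markov}]
The implication (ii)$\to$(i) is trivial.

(i)$\to$(iii) In a Hausdorff group topology, $G[m]$ is closed and of finite index, so it is open. If $X$ is dense, then $X\cap(g+G[m])$ is dense in $g+G[m]$. Were this set a finite union of negligible sets, Lemma~\ref{lem:neg} would cover $g+G[m]$, and hence $G$, by finitely many cosets of subgroups of infinite index. Neumann's lemma forbids this.

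(iii)$\to$(ii) Let $g$ range over a finite set of representatives of $G/G[m]$, and put $E_g=(X-g)\cap G[m]$. By (iii), some ultrafilter $p_g$ on $G$ contains $E_g$ and contains no negligible set. We shall apply Proposition~\ref{prop:top} to the pairs $(E_g,G[m])$.

\begin{claim}\label{cl:base}
There are $e\in\N^+$ and an infinite cardinal $\tau_0$ such that:
\begin{itemize}
\item[(a)] $|dY|\ge\tau_0$ whenever $Y\in p_g$ and $m\nmid d$;
\item[(b)] each $p_g$ contains a set $Y$ with $|eY|\le\tau_0$;
\item[(c)] $|eG|\le\ee{\tau_0}$.
\end{itemize}
\end{claim}

\begin{proof}
By (N1), the set $dY$ is infinite whenever $Y\in p_g$ and $m\nmid d$. If $m\ge1$, take $e=m$ and $\tau_0=\omega$. If $m=0$, there is only one $g$. Choose $e\in\N^+$ and $Y\in p_g$ with $\tau_0=|eY|$ as small as possible. Then (a) and (b) hold. If (c) failed, $Y$ would satisfy (N2) with $d=e$, $r=0$ and $\mu=\tau_0$.
\end{proof}

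Let $\Pi$ be the finite set of prime powers $n=q^a>1$ which divide $e$ and satisfy $|q^{a-1}G/q^aG|>\ee{\tau_0}$. For $n=q^a\in\Pi$, put
$$
N_n=q^aG,\qquad M_n=q^{a-1}G,\qquad\tau_n=\log\log|M_n/N_n|>\tau_0.
$$
Also put $N_0=\{0\}$ and $M_0=\bigcap_{n\in\Pi}nG$, with $M_0=G$ if $\Pi=\emptyset$.

\begin{claim}
$|M_0|\le\ee{\tau_0}$, and every non-zero $x\in G$ lies in $M_i\setminus N_i$ for some $i\in\Pi\cup\{0\}$.
\end{claim}

\begin{proof}
Multiplication by $q$ maps $q^{a-1}G/q^aG$ onto $q^aG/q^{a+1}G$. Hence, for each prime $q$, the exponents $a$ with $q^a\in\Pi$ form an interval $1\le a\le a_q$, where $a_q=0$ if there are none. Write $e=\prod_qq^{b_q}$. Since $eG=\bigcap_qq^{b_q}G$, the group $M_0/eG$ embeds in $\prod_{q\mid e}q^{a_q}G/q^{b_q}G$. Each factor has size at most $\ee{\tau_0}$ by the definition of $\Pi$. Now Claim~\ref{cl:base}(c) gives the first assertion.

A non-zero element of $M_0$ lies in $M_0\setminus N_0$. If $x\notin M_0$, then $x\notin q^aG$ for some $q^a\in\Pi$. For the least such $a$, with $q$ fixed, we have $x\in M_{q^a}\setminus N_{q^a}$.
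\end{proof}

\begin{claim}
No $Y\in p_g$ satisfies \eqref{small} with $L=G[m]$ and $i\in\Pi\cup\{0\}$.
\end{claim}

\begin{proof}
For $i=0$, this follows from Claim~\ref{cl:base}(a). Let $i=n=q^a\in\Pi$, and suppose that $dL\not\subseteq nG$ and $[dY:nG]<\tau_n$. Then $n\nmid d$, so $q^{a-1}$ is a multiple of $d$ modulo $n$. Hence $[q^{a-1}Y:nG]<\tau_n$. By Claim~\ref{cl:base}(b), we may shrink $Y$ within $p_g$ so that $|eY|\le\tau_0$. Put $\mu=\max\{\tau_0,[q^{a-1}Y:nG]\}$. As $\mu<\tau_n$, we have $|q^{a-1}G/q^aG|>\ee\mu$. Thus $Y$ satisfies (N2), contrary to the choice of $p_g$.
\end{proof}

Since $E_g\in p_g$, it is not a finite union of sets satisfying \eqref{small}. Proposition~\ref{prop:top} gives a precompact Hausdorff group topology in which every $E_g$ is dense in $G[m]$. Then $X$ is dense in $G$.
\end{proof}

A potentially dense set $X$ is Zariski dense and satisfies
\begin{equation}\label{old}
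|dG|\le\ee{|dX|}\quad\text{for all }d\in\N^+;
\end{equation}
see \cite[Section 3]{HMP}. These two conditions are not sufficient, even when $X$ is a subgroup. In the following examples,
$$
\lambda=2^\cont,\qquad A=\Z(4)^{(\lambda)},\qquad B=\Z(2)^{(\lambda^+)},\qquad G=A\oplus B,
$$
and $C\cong\Z(4)^{(\omega)}$ is a subgroup of $A$. Here $m=4$ and $G[m]=G$. If $Y\subseteq G$ satisfies (N1), then $2Y$ is finite. If $Y$ satisfies (N2), then $d$ is odd, $r$ is even and $\mu<\lambda$.

\begin{example}\label{ex1}
Let $X=C+2G$. Then $|X|=\lambda$ and $|2X|=\omega$, so $X$ is Zariski dense and satisfies \eqref{old}. However, $X$ satisfies (N2) with $d=1$, $e=r=2$ and $\mu=\omega$. Hence $X$ is not potentially dense.

The quotients in (N2) are essential here: $X$ is not a finite union of sets satisfying (N1), or (N2) with $r=0$. Indeed, finitely many sets of the first kind miss some coset $c+2G$ with $c\in C$. This coset has size $\lambda$, while sets of the second kind are smaller.
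\end{example}

\begin{example}\label{ex2}
Let $X_1=2G$ and $X_2=C\oplus B$. The Zariski closure of $X_1$ is $G[2]$. It can be realized, by Theorem~\ref{thm:Zar} applied to the chain $\{0\}\subseteq G[2]\subseteq G$ with $\tau_1=\tau_2=\lambda$.

The set $X_2$ is potentially dense by Theorem~\ref{thm:Markov}. Indeed, finitely many sets satisfying (N1) miss some coset $c+B$ with $c\in C$. This coset meets $\lambda^+$ cosets of $2G$, while a set satisfying (N2) meets fewer than $\lambda$.

No Hausdorff group topology realizes both Zariski closures. In such a topology, the countable set $2X_2$ would be dense in $2G=X_1$, and so in $G[2]$. This is impossible, as $|G[2]|>2^\cont$.
\end{example}

\section{Three auxiliary lemmas}\label{s:prelim}

For an ultrafilter $p$ on a set $A$ and a map $f$ defined on $A$, let
$$
\sz_p(f)=\min\{|f(B)|:B\in p\}.
$$
A set is not a finite union of members of a given family closed under subsets exactly when it belongs to an ultrafilter disjoint from that family. In particular, an $(\bn,\bt)$-large set belongs to an ultrafilter $p$ on $\bG$ such that $\sz_p(d\pi_i)\ge\tau_i$ whenever $n_i\nmid d$.

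The first lemma reduces largeness at higher cardinals to a small number of requirements at a lower one.

\begin{lemma}\label{lem:test}
Let $\mu<\nu$ be infinite cardinals, $p$ an ultrafilter on $A$, and $\phi$ a map on $A$ with $|\phi(A)|<\nu$. For each $t$ in a countable set $T$, let $f_t$ be a map on $A$ and $\lambda_t$ a cardinal such that
$$
\nu\le\lambda_t\le\sz_p(f_t),\qquad\text{and either }\cf\lambda_t\le\mu\text{ or }\cf\lambda_t\ge\nu.
$$
Then there is a family $\mathscr R$ of at most $\mu$ subsets of $\phi(A)$ such that:
\begin{itemize}
\item[(i)] $\phi^{-1}(R)\in p$ for every $R\in\mathscr R$;
\item[(ii)] if $B$ meets every member of $\mathscr R$, then $\phi^{-1}(B)$ belongs to an ultrafilter $p'$ on $A$ with $\sz_{p'}(f_t)\ge\lambda_t$ for all $t\in T$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\beta=\max\{\mu,|\phi(A)|\}<\nu$. If $\cf\lambda_t\ge\nu$, let $\Lambda_t=\{\lambda_t\}$. Otherwise $\lambda_t$ is singular, and we let $\Lambda_t$ be a cofinal subset of $\lambda_t$ consisting of at most $\mu$ successor cardinals greater than $\beta$. In both cases, the members of $\Lambda_t$ have cofinality greater than $\beta$.

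For a finite set $F\subseteq T$ and $c\in\prod_{t\in F}\Lambda_t$, let $\mathscr J_{F,c}$ consist of all unions $\bigcup_{t\in F}Z_t$, where $Z_t\subseteq A$ and $|f_t(Z_t)|<c_t$. This family is disjoint from $p$. It is closed under subsets and under unions of at most $\beta$ sets. Define
$$
R_{F,c}=\{b\in\phi(A):\phi^{-1}(b)\notin\mathscr J_{F,c}\},
$$
and let $\mathscr R$ be the family of these sets; clearly $|\mathscr R|\le\mu$. The complement of $\phi^{-1}(R_{F,c})$ is a union of at most $\beta$ members of $\mathscr J_{F,c}$, so it is not in $p$. This proves (i).

If $B$ meets every $R_{F,c}$, then $\phi^{-1}(B)$ belongs to no $\mathscr J_{F,c}$. On the other hand, a finite union of sets $Z$, each satisfying $|f_t(Z)|<\lambda_t$ for some $t$, belongs to some $\mathscr J_{F,c}$. So $\phi^{-1}(B)$ is not such a union, and (ii) follows.
\end{proof}

The second lemma is a standard use of Weyl's criterion; compare \cite[Lemma 3.3]{TY} and \cite[Lemma 3.7]{DT}.

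\begin{lemma}\label{lem:Weyl}
Let $H$ be a group, $r\in\N$, and $(z^t)_{t\in\N}$ a sequence in $H[r]$ such that $t\mapsto dz^t$ is finite-to-one whenever $r\nmid d$. Let $U$ be a non-empty open subset of $\Hom(H,\T)$, and let $\eta>0$. For all sufficiently large $t$, every point of $\T[r]$ is within $\eta$ of $\chi(z^t)$ for some $\chi\in U$.
\end{lemma}

\begin{proof}
Restrict the Haar measure of $\Hom(H,\T)$ to $U$ and normalize it. Let $\theta_t$ be the image of this measure under $\chi\mapsto\chi(z^t)$. The $d$th Fourier coefficient of $\theta_t$ is $1$ if $r\mid d$. If $r\nmid d$, it is a fixed multiple of the Fourier coefficient of the indicator of $U$ at $dz^t$, so it tends to $0$ by Bessel's inequality. Thus $\theta_t$ converges weakly to the Haar measure of $\T[r]$.

Cover $\T[r]$ by finitely many open arcs of length at most $\eta$, each meeting $\T[r]$. For large $t$, all these arcs have positive $\theta_t$-measure, so each contains a point $\chi(z^t)$ with $\chi\in U$.
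\end{proof}

The third lemma is \cite[Lemma 7.3]{KW}, adapted to finitely many factors. Here $\Omega$ is the group from Theorem~\ref{main}.

\begin{lemma}\label{lem:refl}
Let $W$ be a non-empty open subset of $\Omega$, and let $V_t$, $t\in\N$, be dense open subsets of $\Omega$. There are countable sets $H_i^*\subseteq G_i$ and $J_i\subseteq\kappa_i$ with the following property. For any subgroups $H_i\supseteq H_i^*$, the group $\Omega'=\prod_i\Hom(H_i,\T^{J_i})$ has a non-empty open subset $W'$ and dense open subsets $V_t'$ whose preimages under the restriction map $\Omega\to\Omega'$ lie in $W$ and $V_t$, respectively.
\end{lemma}

\begin{proof}
A basic open subset of $\Omega$ is defined by finitely many conditions $\sigma_i(g)_\iota\in O$, where $g\in G_i$, $\iota\in\kappa_i$ and $O\subseteq\T$ is open. Choose a non-empty basic set inside $W$. For each $t$, choose a maximal disjoint family of non-empty basic subsets of $V_t$. Its union is dense, and it is countable because its members have positive Haar measure.

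Let $H_i^*$ and $J_i$ consist of all $g$ and $\iota$ occurring in the conditions chosen. The same conditions define open sets $W'$ and $V_t'$ in $\Omega'$. The restriction map is continuous, and it is surjective since $\T$ is divisible. Hence $W'\neq\emptyset$ and each $V_t'$ is dense.
\end{proof}

\section{Extending partial homomorphisms}\label{s:ext}

In this section and the next one we keep the notation of Theorem~\ref{main}. We also fix $W$ and $V_t$ as in Lemma~\ref{lem:refl}, together with the sets $H_i^*$ and $J_i$ given by that lemma.

Since $\kappa_i$ is uncountable, it can be partitioned into \emph{blocks} $I_{i,b}$, $b\in\N$, each of which has size $\kappa_i$ and contains at most one point of $J_i$. For $y\in P_i=\T^{\kappa_i}$, put
$$
|y|_b=\sup_{\iota\in I_{i,b}}|y_\iota|\qquad\text{and}\qquad\|y\|=\sum_{b\in\N}2^{-b}|y|_b\le1.
$$
The norm $\|\cdot\|$ defines a complete invariant metric on $P_i$, whose topology is finer than the product topology. Dividing in each coordinate, we see that
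\begin{equation}\label{root}
\text{for $y\in P_i$ and $e\in\N^+$, there is $v\in P_i$ with $ev=y$ and $|v|_b=|y|_b/e$ for all $b$.}
\end{equation}
Identify each block with $\kappa_i$ by a bijection, and let $\bar\rho_i:G_i\to P_i$ be the homomorphism that equals $\rho_i$ on every block. Thus
\begin{equation}\label{rhobar}
|\bar\rho_i(g)|_b\text{ does not depend on $b$, and is positive if }g\notin\ker\rho_i.
\end{equation}

A \emph{partial homomorphism} is a tuple $\sigma$ of homomorphisms $\sigma_i:H_i\to P_i$, where $H_i\le G_i$. Its \emph{size} is $\max_i|H_i|$.

\begin{Def}
Let $\mu$ be an infinite cardinal. A \emph{$\mu$-request over $\sigma$} is a quadruple $(R,\br,u,\varepsilon)$, where $R\subseteq\bG$, $\br\in\N^k$, $u\in\prod_iP_i$ and $\varepsilon>0$, such that:
\begin{itemize}
\item[(R1)] $R$ belongs to an ultrafilter $q$ on $\bG$ with $\sz_q(d\pi_i)\ge\mu$ whenever $r_i\nmid d$;
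\item[(R2)] $r_iz_i\in H_i$ and $\|\sigma_i(r_iz_i)-r_iu_i\|<\varepsilon$ for all $z\in R$ and $i\le k$.
\end{itemize}
A partial homomorphism $\sigma'$ \emph{meets} this request if there is $z\in R$ such that, for all $i\le k$, the value $\sigma_i'(z_i)$ is defined and $\|\sigma_i'(z_i)-u_i\|<\varepsilon$.
\end{Def}

\begin{lemma}\label{lem:countable}
Let $\mathscr Q$ be a countable, possibly empty, family of $\omega$-requests over the partial homomorphism with domains $\{0\}$. Assume that $r_iu_i=0$ for all $i$ in each of them. Then there are a countable partial homomorphism $\sigma$, with domains $H_i$, and integers $b(i,t)\ge t$ for $i\le k$ and $t\in\N^+$, such that:
\begin{itemize}
\item[(i)] $\sigma$ meets every request in $\mathscr Q$;
\item[(ii)] $\lim_{t\to\infty}|\sigma_i(g)-\bar\rho_i(g)|_{b(i,t)}=0$ for all $i\le k$ and $g\in H_i$;
\item[(iii)] every element of $\Omega$ extending $\sigma$ belongs to $W\cap\bigcap_tV_t$.
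\end{itemize}
\end{lemma}

\begin{proof}
For each request $(R,\br,u,\varepsilon)\in\mathscr Q$, choose points $z^0,z^1,\ldots\in R$ such that $dz_i^t\ne dz_i^s$ whenever $s<t$, $i\le k$, $1\le d\le t$ and $r_i\nmid d$. This is possible by (R1), since each step excludes finitely many sets that are not in $q$. By (R2), we have $r_iz_i^t=0$. So each sequence $(z_i^t)_t$ satisfies the hypothesis of Lemma~\ref{lem:Weyl} with $r=r_i$.

Let $H_i$ be a countable subgroup containing $H_i^*$ and all the points $z_i^t$, for all requests. Give $\Xi=\prod_i\Hom(H_i,P_i)$ the topology of pointwise convergence with respect to the norms. This space is completely metrizable. We describe three families of open subsets of $\Xi$.

First, for a request in $\mathscr Q$, the set of all $\sigma\in\Xi$ meeting it is open. To see that it is dense, take $\sigma\in\Xi$, finite sets $F_i\subseteq H_i$ and $0<\eta<\varepsilon/2$. Let
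$$
U_i=\{\chi\in\Hom(H_i,\T):|\chi(g)|<\eta\text{ for all }g\in F_i\}.
$$
Choose $t$ so large that the conclusion of Lemma~\ref{lem:Weyl} holds for all $i\le k$. Every coordinate of $u_i-\sigma_i(z_i^t)$ lies in $\T[r_i]$. Hence, for each $\iota\in\kappa_i$, there is $\chi_{i,\iota}\in U_i$ with
$$
|\sigma_i(z_i^t)_\iota+\chi_{i,\iota}(z_i^t)-(u_i)_\iota|\le\eta.
$$
The homomorphisms $\sigma_i'=\sigma_i+(\chi_{i,\iota})_{\iota\in\kappa_i}$ meet the request, and $\|\sigma_i'(g)-\sigma_i(g)\|\le2\eta$ for $g\in F_i$. This proves density.

Second, write $H_i$ as an increasing union of finite sets $H_{i,t}$, $t\in\N^+$. Consider the set of all $\sigma\in\Xi$ for which some $b\ge t$ satisfies
$$
|\sigma_i(g)-\bar\rho_i(g)|_b<1/t\quad\text{for all }g\in H_{i,t}.
$$
It is open. It is dense, because replacing $\sigma_i$ by $\bar\rho_i$ on the block $I_{i,b}$ changes each value by at most $2^{-b}$ in norm.

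Third, the normed group $P_i$ is the topological direct product of $\T^{J_i}$ and $\T^{\kappa_i\setminus J_i}$. On $\T^{J_i}$ the norm induces the product topology, since each block contains at most one point of $J_i$. Therefore the natural map $\Xi\to\Omega'$ is continuous, open and surjective. The preimage of the set $W'$ from Lemma~\ref{lem:refl} is thus non-empty and open, and the preimages of the sets $V_t'$ are dense and open.

By the Baire category theorem, some $\sigma\in\Xi$ lies in all the sets described. The three families give (i), (ii) and (iii), respectively.
\end{proof}

Given integers $b(i,t)$ as in this lemma, put
$$
C_i=\Big\{y\in P_i:\lim_{t\to\infty}|y|_{b(i,t)}=0\Big\}.
$$
This is a subgroup of $P_i$, and it is divisible by \eqref{root}. Membership in $C_i$ is not affected by changes on finitely many blocks. Call a partial homomorphism \emph{admissible} if $\sigma_i-\bar\rho_i$ maps $H_i$ into $C_i$ for each $i$. The partial homomorphism of Lemma~\ref{lem:countable} is admissible.

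\begin{lemma}\label{lem:uncountable}
Let $\mu>\omega$, and let $\sigma$ be an admissible partial homomorphism of size less than $\mu$. Every family of at most $\mu$ many $\mu$-requests over $\sigma$ is met by one admissible extension of $\sigma$ of size at most $\mu$.
\end{lemma}

\begin{proof}
A request over $\sigma$ is also a request over each extension of $\sigma$. It therefore suffices to meet one request $(R,\br,u,\varepsilon)$ by an admissible extension that adds a single generator to each $H_i$. Indeed, we can then treat the requests by a recursion of length at most $\mu$, taking unions at limit steps. The size stays below $\mu$ at every step before the end.

Fix an integer $N$ greater than $1/\varepsilon$ and all the $r_i$. Since $|H_i|<\mu$, condition (R1) gives $z\in R$ such that $dz_i\notin H_i$ whenever $i\le k$, $1\le d\le N$ and $r_i\nmid d$.

Fix $i$, and let $e$ be the generator of $\{d:dz_i\in H_i\}$. By (R2), $e$ divides $r_i$. So $e=r_i$ if $r_i\ne0$. If $r_i=0$, then $e=0$ or $e>N$. We claim that some $w\in P_i$ satisfies
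\begin{equation}\label{w}
ew=\sigma_i(ez_i)\qquad\text{and}\qquad\|w-u_i\|<\varepsilon.
\end{equation}
If $e=0$, take $w=u_i$. Otherwise, use \eqref{root} to find $v$ with $ev=\sigma_i(ez_i)-eu_i$ and $\|v\|=\|\sigma_i(ez_i)-eu_i\|/e$. Then $\|v\|<\varepsilon$: this follows from (R2) if $e=r_i$, and from $\|v\|\le1/e$ if $e>N$. Take $w=u_i+v$.

Since $\sigma$ is admissible and $C_i$ is divisible, there is $w_0\in\bar\rho_i(z_i)+C_i$ with $ew_0=\sigma_i(ez_i)$. Let $w'$ agree with $w$ on the first $b$ blocks and with $w_0$ on the others. For large $b$, the point $w'$ satisfies \eqref{w} and lies in $\bar\rho_i(z_i)+C_i$. The formula $h+jz_i\mapsto\sigma_i(h)+jw'$ now defines the required extension of $\sigma_i$ to $H_i+\grp{z_i}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

We have to find an element of $\Sigma\cap W\cap\bigcap_tV_t$.

Put $\tau=\min_i\tau_i$. Let $\tau=\mu_0<\mu_1<\dots<\mu_l$ list those cardinals $\tau_i$ and $\cf\tau_i$ which are at least $\tau$. Choose a regular cardinal $\mu_{l+1}$ greater than $\mu_l$ and $|\bG|$. Then
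\begin{equation}\label{scale}
\text{none of }\cf\mu_0,\dots,\cf\mu_{l+1}\text{ lies strictly between $\mu_j$ and $\mu_{j+1}$, for any }j\le l.
\end{equation}

By the Hewitt-Marczewski-Pondiczery theorem \cite[Theorem 2.3.15]{Eng}, for each $i\le k$ and $n\in\N$ there is a set $D_i(n)$ which is dense in $\T[n]^{\kappa_i}$ in the product topology and has size at most $\tau_i$. We may assume that $0\in D_i(n)$.

A \emph{task} is a triple $s=(E,\varepsilon,y)$, where $E\in\E$, $\varepsilon$ is a positive rational number and $y\in\prod_iD_i(n_i(E))$. Let $S_j$ be the set of tasks such that $y_i=0$ whenever $\tau_i\ge\mu_j$. Then $|S_{j+1}|\le\mu_j$, and $S_{l+1}$ contains all tasks.

For $j=0,\dots,l+1$, we construct partial homomorphisms $\sigma^j$ of size less than $\mu_j$, each extending the previous one. We denote their domains by $H_i^j$. To each $s=(E,\varepsilon,y)\in S_j$ we attach an ultrafilter $p$ on $\bG$, a set $A\in p$ with $A\subseteq E$, and numbers $m_1,\dots,m_k\in\N$. These depend on $j$ and $s$, and satisfy the following for all $i\le k$:
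\begin{itemize}
\item[(a$_j$)] $m_ix_i\in H_i^j$ and $\|\sigma_i^j(m_ix_i)-m_iy_i\|<\varepsilon$ for all $x\in A$;
\item[(b$_j$)] $\sz_p(d\pi_i)\ge\max\{\tau_i,\mu_j\}$ whenever $m_i\nmid d$;
\item[(c$_j$)] $m_i=n_i(E)$ if $\tau_i\ge\mu_j$.
\end{itemize}
Lemma~\ref{lem:countable} will be applied exactly once. From then on, the groups $C_i$ are fixed and all partial homomorphisms are admissible.

\smallskip
\noindent\emph{Initial step.} If $\tau>\omega$, obtain $\sigma^0$ from Lemma~\ref{lem:countable} with $\mathscr Q=\emptyset$. If $\tau=\omega$, let all domains of $\sigma^0$ be $\{0\}$. A task in $S_0$ has $y=0$. Attach to it $A=E$, $m_i=n_i(E)$, and an ultrafilter witnessing that $E$ is $\bt$-large. Conditions (a$_0$)--(c$_0$) hold.

\smallskip
\noindent\emph{Inductive step.} Let $j\le l$ and $s=(E,\varepsilon,y)\in S_{j+1}$. Replacing $y_i$ by $0$ for all $i$ with $\tau_i=\mu_j$ gives a task in $S_j$. Let $p$, $A$ and $m_i$ be attached to the latter. For the indices just changed, (c$_j$) gives $m_iy_i=0$. Hence (a$_j$) also holds for the original $y$.

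The set $\{d\in\Z:\sz_p(d\pi_i)<\mu_{j+1}\}$ is an ideal, because $\mu_{j+1}$ is infinite. Let $m_i'$ be its generator. By (a$_j$), the ideal contains $m_i$, so we can write $m_i=r_im_i'$. Here we take $r_i=1$ if $m_i'=0$. From (b$_j$), (c$_j$) and the definition of $m_i'$, we get
\begin{align}
&\sz_p(d\pi_i)\ge\max\{\tau_i,\mu_{j+1}\}&&\text{whenever }m_i'\nmid d,\label{high}\\
&m_i'=m_i=n_i(E)&&\text{if }\tau_i\ge\mu_{j+1}.\label{same}
\end{align}
Define $\phi:\bG\to\bG$ by $\phi(x)=(m_1'x_1,\dots,m_k'x_k)$. After shrinking $A$ within $p$, we may assume that $|\phi(A)|<\mu_{j+1}$.

Apply Lemma~\ref{lem:test} on $A$, with $\mu=\mu_j$ and $\nu=\mu_{j+1}$, to the maps $d\pi_i$ with $m_i'\nmid d$ and the corresponding cardinals $\max\{\tau_i,\mu_{j+1}\}$. Its hypotheses follow from \eqref{scale} and \eqref{high}. Let $\mathscr R_s$ be the resulting family, and put $u_i=m_i'y_i$.

\begin{claim}
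For each $R\in\mathscr R_s$, the quadruple $(R,\br,u,\varepsilon)$ is a $\mu_j$-request over $\sigma^j$.
\end{claim}

\begin{proof}
Let $q$ be the image of $p$ under $\phi$. Then $R\in q$ by Lemma~\ref{lem:test}(i). If $r_i\nmid d$, then $m_i'\neq0$ and $m_i\nmid dm_i'$. So $\sz_q(d\pi_i)=\sz_p(dm_i'\pi_i)\ge\mu_j$ by (b$_j$), which proves (R1).

Each $z\in R$ equals $\phi(x)$ for some $x\in A$. Then $r_iz_i=m_ix_i$ and $r_iu_i=m_iy_i$, so (R2) follows from (a$_j$).
\end{proof}

As $s$ ranges over $S_{j+1}$, we obtain at most $\mu_j$ requests. If $\mu_j>\omega$, apply Lemma~\ref{lem:uncountable} to them. If $\mu_j=\omega$, then $j=0$, $\tau=\omega$ and $r_iu_i=n_i(E)y_i=0$, so Lemma~\ref{lem:countable} applies. In either case we get an admissible extension $\sigma^{j+1}$ of $\sigma^j$, of size at most $\mu_j$, which meets all these requests.

Return to the task $s$, and put
$$
B=\{z\in\phi(A):z_i\in H_i^{j+1}\text{ and }\|\sigma_i^{j+1}(z_i)-u_i\|<\varepsilon\text{ for all }i\le k\}.
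$$
This set meets every member of $\mathscr R_s$. Attach to $s$ the set $A'=A\cap\phi^{-1}(B)$, the numbers $m_i'$, and the ultrafilter on $\bG$ generated by the ultrafilter $p'$ of Lemma~\ref{lem:test}(ii). Condition (a$_{j+1}$) holds by the definition of $B$, condition (b$_{j+1}$) by the choice of $p'$, and condition (c$_{j+1}$) by \eqref{same}. The construction is complete.

\smallskip
\noindent\emph{Conclusion.} Since $C_i$ is divisible, the homomorphism $\sigma_i^{l+1}-\bar\rho_i:H_i^{l+1}\to C_i$ extends to a homomorphism $\psi_i:G_i\to C_i$. Put $\sigma_i=\bar\rho_i+\psi_i$. Then $\sigma=(\sigma_1,\dots,\sigma_k)\in\Omega$ extends $\sigma^{l+1}$. By Lemma~\ref{lem:countable}(iii), it belongs to $W\cap\bigcap_tV_t$.

If $\sigma_i(g)=0$, then $\bar\rho_i(g)=-\psi_i(g)\in C_i$, and \eqref{rhobar} yields $g\in\ker\rho_i$. This is condition (ii) of the theorem.

Finally, let $(E,\varepsilon,y)$ be any task. Since $\mu_{l+1}>|\bG|$, condition (b$_{l+1}$) forces $m_i=1$ for all $i$. The attached set $A$ is non-empty, so (a$_{l+1}$) gives $x\in E$ with $\|\sigma_i(x_i)-y_i\|<\varepsilon$ for all $i\le k$. As $\varepsilon$ is arbitrary, the closure of the image of $E$ in the product topology contains $\prod_iD_i(n_i(E))$. The image of $E$ lies in $\prod_i\T[n_i(E)]^{\kappa_i}$, so it is dense there. This is condition (i), and hence $\sigma\in\Sigma$.
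\qed

\end{document}
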